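\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\qed}{\hfill$\Box$\medskip}


\begin{document}

\title{A short variational treatment of the boundary layer\\ for a power-law flow over a rough wall}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper is about viscous flow along a wall with small periodic asperities. Close to such a wall, the velocity oscillates at the scale of the asperities. Further away, it feels them only through an averaged boundary condition, the \emph{wall law}. To identify this condition, one solves a boundary layer problem above one period of the wall, and shows that its solution settles to a constant at infinity.

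\medskip
For Newtonian fluids, this approach goes back to Achdou, Pironneau and Valentin \cite{APV} and to J\"ager and Mikeli\'c \cite{JM}; see \cite{BG,HLZ} for random walls. Power-law fluids were treated by G\'erard-Varet and Wr\'oblewska-Kami\'nska \cite{GW}, in the following setting. Let $\T=\R/\Z$, let $\gamma:\T\to(-1,0)$ be the profile of the wall, and let $1/\eps$ be an integer. In the channel
$$\Omega^\eps:=\{x\in\T\times\R:\ \eps\gamma(x_1/\eps)<x_2<1\},$$
one considers the unique weak solution $u^\eps\in W^{1,p}_0(\Omega^\eps)$ of
\begin{equation}\label{channel}
-\dive S(Du^\eps)+\na\pi^\eps=e_1,\qquad \dive u^\eps=0 .
\end{equation}
Here $Du$ is the symmetric part of $\na u$, and $S(X)=|X|^{p-2}X$, with $1<p<\infty$ and $|X|$ the Euclidean norm. The profile is $C^{2,\alpha}$ in \cite{GW}. We only assume that it is Lipschitz.

\medskip
Three theorems are proved in \cite{GW}: the boundary layer problem is well posed, its solution converges exponentially to a constant, and the resulting approximation of $u^\eps$ obeys an error estimate. They are Theorems \ref{thWP}, \ref{thEC} and \ref{thEE} below. Existence is obtained there by a Galerkin scheme on truncated domains and two uses of Minty's argument. The other two theorems rest on the interior $C^{1,\alpha}$ regularity theory of the two-dimensional system. The error estimate also requires decay of the velocity gradient and of the pressure in fractional Sobolev spaces, in order to control a jump of the stress. We know of no other proof.

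\medskip
Our purpose is to prove the three theorems, for all $1<p<\infty$, without any of these tools. The steps are as follows.
\begin{itemize}
\item The boundary layer is the minimizer of a nonnegative convex energy. This gives existence.
\item Cutting off the stream function gives uniqueness. It also gives a competitor for the minimizer, and the comparison yields exponential decay of the energy. No bound on the gradient is needed, because in dimension two the Sobolev embedding bridges the exponents $p$ and $2$.
\item Pointwise decay follows from Morrey's inequality if $p>2$, and from one horizontal difference quotient if $p\le2$.
\item The stress of the boundary layer, plus an explicit affine matrix, balances the force $e_1$ exactly in the whole channel. The error estimate then reduces to one $L^{p'}$ bound, in which neither the pressure nor a trace of the stress appears.
\end{itemize}
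Apart from basic properties of Sobolev spaces, we use only the classical facts stated in the appendix. We do not recover the auxiliary regularity statements of \cite{GW} (Lemma 2.1 and Corollary 2.1 there), which are no longer needed.

\medskip
We end with the origin of the ideas. The boundary layer system, the approximate solution and the three statements are those of \cite{GW}. Comparing a tail of energy with the energy in one slab is the usual route to Saint-Venant's principle \cite{Toupin}, and is also the route of \cite{GW}. Our version is Widman's hole filling \cite{Widman}, applied to a minimizer in the manner of Giaquinta and Giusti \cite{GG}. Difference quotients go back to Nirenberg \cite{Nirenberg}; for shear thinning fluids, see Naumann and Wolf \cite{NW}. Measuring an error against an equilibrated stress is the idea of Prager and Synge \cite{PS}. Related results for non-Newtonian flows in pipes with no-slip lateral walls can be found in \cite{MP,PV}.

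\section{Analysis of the boundary layer}

Throughout, $p'$ is the conjugate exponent of $p$, and
$$p_-:=\min(p,2),\qquad p_+:=\max(p,2),\qquad K:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
A horizontal flow $u=(U(x_2),0)$ has $Du=\frac12U'K$, so that
\begin{equation}\label{g}
S(Du)=sK\quad\Longleftrightarrow\quad U'=g(s):=2^{p'/2}|s|^{p'-2}s .
\end{equation}
The Poiseuille flow in the flat channel $\T\times(0,1)$ has stress $(\frac12-x_2)K$. Its shear rate and its symmetric gradient at the bottom are therefore
$$\kappa:=g(1/2),\qquad A:=\frac\kappa2K,\qquad\text{with }\ S(A)=\frac12K .$$
The boundary layer lives in $\Omega_{bl}:=\{y\in\T\times\R:\ y_2>\gamma(y_1)\}$, whose boundary is denoted by $\Gamma_{bl}$. It solves
\begin{equation}\label{BL}
\left\{\begin{aligned}
-\dive S\bigl(A\,1_{\{y_2>0\}}+Du_{bl}\bigr)+\na\pi_{bl}&=0&&\text{in }\Omega_{bl},\\
\dive u_{bl}&=0&&\text{in }\Omega_{bl},\\
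u_{bl}&=0&&\text{on }\Gamma_{bl}.
\end{aligned}\right.
\end{equation}
The equations hold in the sense of distributions across $\{y_2=0\}$. They thus contain the continuity of the velocity and of the normal stress, which is written separately in \cite{GW}. The subscript $loc$ will mean ``on $\Omega_{bl}\cap\{y_2<n\}$ for every $n$''.

\begin{Theorem}\label{thWP} {\bf (Well-posedness)}
For $1<p<\infty$, system \eqref{BL} has exactly one solution $(u_{bl},\pi_{bl})\in W^{1,p}_{loc}(\Omega_{bl})\times L^{p'}_{loc}(\Omega_{bl})/\R$ with the following integrability:
\begin{itemize}
\item if $p<2$: $\ Du_{bl}\,1_{\{|Du_{bl}|\le M\}}\in L^2(\Omega_{bl})$ and $Du_{bl}\,1_{\{|Du_{bl}|\ge M\}}\in L^p(\Omega_{bl})$, for every $M>|A|$;
\item if $p\ge2$: $\ Du_{bl}\in L^2(\Omega_{bl})\cap L^p(\Omega_{bl})$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thEC} {\bf (Exponential convergence)}
For $1<p<\infty$, there are a constant vector $u^\infty=(U^\infty,0)$ and $C,\delta>0$ such that
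$$|u_{bl}(y)-u^\infty|\le Ce^{-\delta y_2}\qquad\text{for all }y\in\T\times(0,\infty).$$
\end{Theorem}

In this section, $C$ and $\delta$ are positive constants that depend only on $p$ and $\gamma$ and may change from line to line. We write $Q_t:=\T\times(t,t+1)$, a set of measure one, and $\overline f(y_2):=\int_\T f(y)\,dy_1$.

\subsection{Well-posedness}

\subsubsection*{The energy}

Let $\V$ be the space of divergence-free fields in $W^{1,p}_{loc}(\Omega_{bl})$ that vanish on $\Gamma_{bl}$. Let $\V_c$ consist of those that also vanish for large $y_2$. We take as unknown the total velocity
$$v:=u_{bl}+(\kappa\max(y_2,0),\,0).$$
By Proposition \ref{div}, solving \eqref{BL} amounts to finding $v\in\V$ with
\begin{equation}\label{weak}
\int_{\Omega_{bl}}S(Dv):D\varphi=0\qquad\text{for all }\varphi\in\V_c ,
\end{equation}
and the pressure is then determined up to a constant. Set
$$F(X):=\frac1p|X|^p-\frac1p|A|^p-S(A):(X-A),\qquad J(v):=\int_{\Omega_{bl}}F(Dv),\qquad
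\Phi(z):=\begin{cases}z^2,&0\le z\le1,\\ z^p,&z\ge1.\end{cases}$$
The function $F$ is convex, vanishes at $A$ and is positive elsewhere. Since $A\ne0$, it is smooth near $A$, with positive definite Hessian. At infinity, it is equivalent to $|X|^p/p$. Hence
\begin{equation}\label{FPhi}
C^{-1}\Phi(|B|)\le F(A+B)\le C\,\Phi(|B|)\qquad\text{for all symmetric }B,
\end{equation}
and $|X|^p\le C(1+F(X))$. In both cases of Theorem \ref{thWP}, the integrability condition says that $\Phi(|Du_{bl}|)$ is integrable. By \eqref{FPhi}, it is equivalent to $J(v)<\infty$.

We also note that, for $1\le q\le p$,
\begin{equation}\label{Lq}
\|B\|_{L^q(Q_t)}\le m^{1/2}+m^{1/q},\qquad\text{where }m:=\int_{Q_t}\Phi(|B|).
\end{equation}
Indeed, if $q\ge2$, then $z^q\le\Phi(z)$ for all $z$. If $q<2$, use this inequality where $|B|\ge1$, and H\"older's inequality elsewhere.

\subsubsection*{Existence}

The functional $J$ is nonnegative, and finite at $(\kappa\max(y_2,0),0)\in\V$. By \eqref{KP}, a minimizing sequence in $\V$ is bounded in $W^{1,p}_{loc}$, so a subsequence converges weakly there to some $v\in\V$. By convexity, the integral of $F(Dv)$ over $\{y_2<n\}$ is at most $\inf_\V J$, for every $n$. Thus $v$ minimizes $J$ on $\V$. Its Euler--Lagrange equation is
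$$\int_{\Omega_{bl}}\bigl(S(Dv)-S(A)\bigr):D\varphi=0\qquad\text{for all }\varphi\in\V_c .$$
This is \eqref{weak}, because $\int_{\Omega_{bl}}D\varphi=0$.

\subsubsection*{A cut-off}

Every $w\in\V$ satisfies $\overline{w_2}=0$ above the wall, by the divergence theorem. On a slab $\T\times(a,b)$, a divergence-free field with $\overline{w_2}=0$ has a \emph{periodic} stream function: $w=\na^\perp\psi:=(\pa_2\psi,-\pa_1\psi)$. For any smooth $\zeta=\zeta(y_2)$, a direct computation gives
\begin{equation}\label{comm}
D\na^\perp(\zeta\psi)=\zeta\,Dw+R_\zeta,\qquad
R_\zeta:=\zeta'\begin{pmatrix}-w_2&w_1\\ w_1&w_2\end{pmatrix}+\frac12\,\zeta''\,\psi\,K .
\end{equation}

\begin{Lemma}\label{cut}
Let $w\in\V$ and $t\ge0$. There is $w^t\in\V$, equal to $w$ for $y_2<t$ and to a constant horizontal vector for $y_2>t+1$, such that
$$|Dw^t|\le|Dw|+\rho\ \text{ on }Q_t,\qquad\text{with}\quad\|\rho\|_{L^{p_+}(Q_t)}\le C\,\|Dw\|_{L^{p_-}(Q_t)} .$$
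\end{Lemma}

\noindent{\em Proof.} The mean $c$ of $w$ over $Q_t$ is horizontal. Write $w-c=\na^\perp\psi$ on $Q_t$, with $\psi$ of mean zero. Let $\zeta$ be a translate of a fixed smooth function with values in $[0,1]$, equal to $1$ near $t$ and to $0$ near $t+1$. Define $w^t:=c+\na^\perp(\zeta\psi)$ on $Q_t$, and extend it by $w$ below and by $c$ above. By \eqref{comm}, we may take $\rho=C(|w-c|+|\psi|)$. In dimension two, $W^{1,p_-}(Q_t)\subset L^{p_+}(Q_t)$. The Poincar\'e, Sobolev and Korn inequalities therefore give
$$\|\rho\|_{L^{p_+}(Q_t)}\le C\|w-c\|_{L^{p_+}(Q_t)}\le C\|\na w\|_{L^{p_-}(Q_t)}\le C\|Dw\|_{L^{p_-}(Q_t)} .$$
\qed

\subsubsection*{Uniqueness}

Let $v,\tilde v\in\V$ solve \eqref{weak} and have finite energy. Put $w:=v-\tilde v$ and $H:=S(Dv)-S(D\tilde v)$. By \eqref{FPhi} and \eqref{Lq}, both $Dv-A$ and $D\tilde v-A$ tend to zero in $L^p(Q_t)$ as $t\to\infty$. By Lemma \ref{cut} and \eqref{cont}, so do $\|Dw^t\|_{L^p(Q_t)}$ and $\|H\|_{L^{p'}(Q_t)}$.

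Let $(c_t,0)$ be the value of $w^t$ above $t+1$. For $n>t+1$, multiply $w^t$ by the function of $y_2$ that equals $1$ below $n$, equals $0$ above $n+1$, and is affine in between. The product belongs to $\V_c$, so \eqref{weak} gives
$$\int_{\Omega_{bl}\cap\{y_2<t\}}H:Dw=-\int_{Q_t}H:Dw^t+c_t\int_{Q_n}H_{12}.$$
Let first $n\to\infty$, and then $t\to\infty$. The right-hand side tends to zero. By \eqref{pointwise}, $H:Dw$ is positive wherever $Dw\neq0$. Hence $Dw=0$, and $w=0$ by \eqref{KP}. Theorem \ref{thWP} is proved. \qed

\subsection{Saint-Venant estimate}

From now on, $v$ is the minimizer of $J$. In this paragraph we write $u$ for $u_{bl}$, so that $Dv=A+Du$ for $y_2>0$.

\begin{Proposition}\label{SV}
There is a constant vector $u^\infty=(U^\infty,0)$ such that
\begin{equation}\label{decay}
\|u-u^\infty\|_{W^{1,p}(Q_t)}\le Ce^{-\delta t}\qquad\text{for all }t\ge0 .
\end{equation}
\end{Proposition}

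\noindent{\em Proof.} Set
$$E(t):=\int_{\{y_2>t\}}F(A+Du),\qquad m_t:=\int_{Q_t}\Phi(|Du|).$$
By \eqref{FPhi}, $m_t\le C(E(t)-E(t+1))\le CJ(v)$. Let $u^t$ and $\rho$ be given by Lemma \ref{cut}. The field $v-u+u^t\in\V$ coincides with $v$ below $t$, and has symmetric gradient $A$ above $t+1$. As $v$ is a minimizer,
$$E(t)\le\int_{Q_t}F(A+Du^t)\le C\int_{Q_t}\Phi(|Du|+\rho)\le C\Bigl(m_t+\|\rho\|_{L^{p_+}(Q_t)}^2+\|\rho\|_{L^{p_+}(Q_t)}^{p_+}\Bigr).$$
Here we used $\Phi(a+b)\le2^{p_+}(\Phi(a)+\Phi(b))$ and $\Phi(z)\le z^2+z^{p_+}$. Since $m_t$ is bounded and $p_-\le2$, inequality \eqref{Lq} gives
$$\|\rho\|_{L^{p_+}(Q_t)}\le C\bigl(m_t^{1/2}+m_t^{1/p_-}\bigr)\le C\,m_t^{1/2}.$$
As $p_+\ge2$, we conclude that
$$E(t)\le Cm_t\le C_0\bigl(E(t)-E(t+1)\bigr)$$
for some $C_0>1$. Thus $E(t+1)\le(1-1/C_0)E(t)$, and $E$ decays exponentially. So does $m_t$. By \eqref{Lq} and Korn's inequality, $\|\na u\|_{L^p(Q_t)}\le Ce^{-\delta t}$.

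It follows that $\int_t^\infty|\overline u\,'|\le Ce^{-\delta t}$. Hence $\overline u$ converges exponentially to a limit $u^\infty$, which is horizontal because $\overline{u_2}=0$. Finally, $\|u-\overline u\|_{L^p(Q_t)}\le\|\pa_1u\|_{L^p(Q_t)}$, and \eqref{decay} follows. \qed

Estimate \eqref{decay} is all that Section 3 requires. To turn it into a pointwise bound when $p\le2$, we need one more horizontal derivative.

\begin{Lemma}\label{tang}
If $p\le2$, then $\pa_1u\in W^{1,p}(Q_t)$ and $\|\na\pa_1u\|_{L^p(Q_t)}\le Ce^{-\delta t}$ for all $t\ge0$.
\end{Lemma}

\noindent{\em Proof.} Fix $\eta>0$ with $\gamma<-\eta$. All norms and integrals in this proof are over $Q:=\T\times(t-\eta,t+1+\eta)\subset\Omega_{bl}$. Set
$$w:=v-(\kappa y_2,0)=\na^\perp\psi,\qquad G:=S(Dv)-S(A),\qquad d:=\|\na w\|_{L^p}.$$
Then $w=u$ for $y_2>0$, so $d\le Ce^{-\delta t}$ by \eqref{decay}; for $t<\eta$, this only says that $d$ is bounded. By \eqref{cont}, $\|G\|_{L^{p'}}\le Cd^{p-1}$.

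Let $\chi(y_2)$ be a translate of a fixed smooth function with values in $[0,1]$, equal to $1$ on $(t,t+1)$ and compactly supported in $(t-\eta,t+1+\eta)$. Let $\Delta_\tau f:=(f(\cdot+\tau e_1)-f)/\tau$, and recall that $\|\Delta_\tau f\|_{L^p}\le\|\pa_1f\|_{L^p}$. We shall bound the finite quantity
$$Z:=\|\na(\chi\Delta_\tau w)\|_{L^p}$$
independently of $\tau$. By Korn's inequality, and by \eqref{coer} applied to $Dv(\cdot+\tau e_1)$ and $Dv$,
\begin{equation}\label{Z1}
Z^2\le C\|\chi\,\Delta_\tau Dw\|_{L^p}^2+Cd^2\le C\int\chi^2\,\Delta_\tau G:\Delta_\tau Dw+Cd^2 .
\end{equation}
The field $\varphi:=\Delta_{-\tau}\Delta_\tau\na^\perp(\chi^2\psi)$ belongs to $\V_c$, so $\int G:D\varphi=0$. Expand $D\varphi$ by \eqref{comm}, and move $\Delta_{-\tau}$ onto $G$ in the main term only:
\begin{equation}\label{Z2}
\int\chi^2\,\Delta_\tau G:\Delta_\tau Dw=\int G:\Delta_{-\tau}\Delta_\tau R_{\chi^2}.
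\end{equation}
Since $|(\chi^2)'|\le C\chi$ and $\pa_1\psi=-w_2$, we have
$$\|\Delta_{-\tau}\Delta_\tau R_{\chi^2}\|_{L^p}\le C\|\pa_1(\chi\Delta_\tau w)\|_{L^p}+C\|\pa_1^2\psi\|_{L^p}\le C(Z+d).$$
Thus \eqref{Z1} and \eqref{Z2} give $Z^2\le Cd^{p-1}(Z+d)+Cd^2$. As $d$ is bounded and $p-1\le1$, this implies $Z\le Cd^{p-1}$. The lemma follows by letting $\tau\to0$. \qed

\noindent{\em Proof of Theorem \ref{thEC}.} If $p>2$, then $W^{1,p}(Q_t)$ embeds in $C^0(\overline{Q_t})$, and we apply \eqref{decay}. If $p\le2$, then \eqref{decay} and Lemma \ref{tang} bound $u-u^\infty$ by $Ce^{-\delta t}$ in $W^{1,p}\bigl((t,t+1);W^{1,p}(\T)\bigr)$. This space embeds in $C^0(\overline{Q_t})$, by the one-dimensional Sobolev embedding in each variable. In both cases, $u$ is continuous and $|u-u^\infty|\le Ce^{-\delta t}$ on $\overline{Q_t}$, for every $t\ge0$. \qed

\section{Error estimates and wall law}

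\subsection{The approximate solution}

We use the approximation of \cite{GW}. Let $\delta$ be the rate in \eqref{decay}, fix a number $N$ with
\begin{equation}\label{N}
(p_--1)\,\delta N\ge2,
\end{equation}
and set
$$h:=N\eps|\ln\eps|,\qquad\Omega^\eps_N:=\T\times(h,1),\qquad\Sigma_N:=\T\times\{h\}.$$
Constants may now depend on $N$, but not on $\eps$. We take $\eps$ small, and in particular $\eps\le h\le1/4$.

\medskip
The outer flow $u^{0,\eps}$ is the solution of the equations \eqref{channel} in $\Omega^\eps_N$ that equals $(\kappa h+\eps U^\infty,0)$ on $\Sigma_N$ and vanishes at $x_2=1$. It is horizontal, with
\begin{equation}\label{outer}
S(Du^{0,\eps})=S(A)+(\alpha-x_2)K\qquad\text{for a constant $\alpha$ with }|\alpha|\le Ch .
\end{equation}
Indeed, any horizontal flow with a stress of this form solves the equations with zero pressure. By \eqref{g}, it can meet both boundary conditions if and only if
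$$\mu(\alpha):=\int_h^1g\Bigl(\frac12+\alpha-s\Bigr)\,ds=-(\kappa h+\eps U^\infty).$$
Since $g$ is odd, $\mu(h/2)=0$. Moreover, $\mu'(a)=g(\frac12+a-h)+g(\frac12-a)\ge g(\frac14)$ for $|a|\le\frac14$. For small $\eps$, there is therefore a root with $|\alpha|\le Ch$.

\medskip
Next, let $z^\eps:=\eps\,(u_{bl}(\cdot/\eps)-u^\infty)$. Its flux through $\Sigma_N$ is zero. Let $r^\eps$ be any divergence-free field in $\Omega^\eps_N$ such that
$$r^\eps|_{\Sigma_N}=z^\eps|_{\Sigma_N},\qquad r^\eps|_{x_2=1}=0,\qquad\|r^\eps\|_{W^{1,p}(\Omega^\eps_N)}\le C\|z^\eps\|_{W^{1-1/p,p}(\Sigma_N)} .$$
Such fields exist by Proposition \ref{div}. The constant there, like that of the trace theorem, is uniform because $\Omega^\eps_N$ has height between $3/4$ and $1$. Rescaling \eqref{decay} and summing over the slabs above $y_2=N|\ln\eps|$, we obtain
\begin{equation}\label{tail}
\|r^\eps\|_{W^{1,p}(\Omega^\eps_N)}\le C\|z^\eps\|_{W^{1,p}(\Omega^\eps_N)}\le C\eps^{\delta N}.
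\end{equation}

The approximate solution is
$$u^\eps_{app}(x):=\begin{cases}
u^{0,\eps}(x)+r^\eps(x),&x_2>h,\\[2pt]
\eps v(x/\eps)=(\kappa\max(x_2,0),0)+\eps u_{bl}(x/\eps),&x_2<h.
\end{cases}$$
The two traces on $\Sigma_N$ agree, so $u^\eps_{app}$ is a divergence-free element of $W^{1,p}_0(\Omega^\eps)$.

\subsection{Error estimates}

\begin{Theorem}\label{thEE} {\bf (Error estimates)}
For $N$ as in \eqref{N}, there is $C$ such that, for all small $\eps$,
$$\|u^\eps-u^\eps_{app}\|_{W^{1,p}(\Omega^\eps)}\le
\begin{cases}
C\,(\eps|\ln\eps|)^{1+\frac1{p'}}&\text{if }1<p\le2,\\[3pt]
C\,(\eps|\ln\eps|)^{\frac1{p-1}+\frac1p}&\text{if }p\ge2 .
\end{cases}$$
\end{Theorem}

\noindent{\em Proof.} We first check that $Du^\eps$, $(Dv)(\cdot/\eps)$ and $Du^\eps_{app}$ are bounded in $L^p(\Omega^\eps)$, so that \eqref{cont} and \eqref{coer} apply with uniform constants. For the first, test \eqref{channel} with $u^\eps$ and use \eqref{KP}. For the second, use $|Dv|^p\le C(1+F(Dv))$ and $J(v)<\infty$. The third is then bounded by \eqref{outer} and \eqref{tail}.

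\medskip
Now define, on the whole of $\Omega^\eps$,
$$\sigma^\eps(x):=S\bigl((Dv)(x/\eps)\bigr)+(\alpha-x_2)K .$$
Since $\dive(x_2K)=e_1$, system \eqref{BL} gives $-\dive\sigma^\eps+\na[\pi_{bl}(\cdot/\eps)]=e_1$ in $\Omega^\eps$. Subtract this from \eqref{channel} and test with $w^\eps:=u^\eps-u^\eps_{app}$. The pressures drop out, and we get $\int_{\Omega^\eps}(S(Du^\eps)-\sigma^\eps):Dw^\eps=0$. By \eqref{coer},
$$\|Dw^\eps\|_{L^p(\Omega^\eps)}^{p_+}\le C\int_{\Omega^\eps}\bigl(S(Du^\eps)-S(Du^\eps_{app})\bigr):Dw^\eps
=C\int_{\Omega^\eps}\bigl(\sigma^\eps-S(Du^\eps_{app})\bigr):Dw^\eps .$$
H\"older's inequality and \eqref{KP} yield
\begin{equation}\label{stab}
\|w^\eps\|_{W^{1,p}(\Omega^\eps)}^{p_+-1}\le C\,\|\sigma^\eps-S(Du^\eps_{app})\|_{L^{p'}(\Omega^\eps)} .
\end{equation}
The right-hand side is estimated separately on the two sides of $\Sigma_N$.
\begin{itemize}
\item Below $\Sigma_N$, we have exactly $\sigma^\eps-S(Du^\eps_{app})=(\alpha-x_2)K$. This matrix is $O(h)$, on a set of area at most $2h$. Its $L^{p'}$ norm is at most $Ch^{1+1/p'}$.
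\item Above $\Sigma_N$, we have $(Dv)(\cdot/\eps)=A+Dz^\eps$. By \eqref{outer},
$$\sigma^\eps-S(Du^\eps_{app})=\bigl[S(A+Dz^\eps)-S(A)\bigr]+\bigl[S(Du^{0,\eps})-S(Du^{0,\eps}+Dr^\eps)\bigr].$$
By \eqref{cont}, \eqref{tail} and \eqref{N}, its $L^{p'}$ norm is at most $C\eps^{(p_--1)\delta N}\le C\eps^2\le Ch^{1+1/p'}$.
\end{itemize}
Therefore
$$\|w^\eps\|_{W^{1,p}(\Omega^\eps)}\le C\,h^{(1+1/p')/(p_+-1)} .$$
The exponent equals $1+\frac1{p'}$ if $p\le2$, and $\frac1{p-1}+\frac1p$ if $p\ge2$. \qed

\subsection{Comment on the wall law}

By \eqref{tail}, the bounds of Theorem \ref{thEE} also hold for $u^\eps-u^{0,\eps}$ in $W^{1,p}(\Omega^\eps_N)$. The outer flow sees the roughness only through $U^\infty$. This leads in \cite{GW} to the wall law $u_2=0$, $u_1=\eps\mathcal F(\pa_2u_1)$ at $x_2=0$, where $\mathcal F$ maps the shear rate $\kappa$ to $U^\infty$.

The function $\mathcal F$ is in fact linear. The proofs of Section 2 apply to any $\kappa\ne0$. Since $S(\lambda X)=|\lambda|^{p-2}\lambda\,S(X)$, uniqueness shows that replacing $\kappa$ by $\lambda\kappa$, with $\lambda\ne0$, replaces $u_{bl}$ by $\lambda u_{bl}$. The wall law is thus Navier's condition $u_1=\eps b\,\pa_2u_1$, where $b=U^\infty/\kappa$ depends only on $p$ and $\gamma$.

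\section{Appendix: standard inequalities}

\begin{Proposition} {\bf (Korn's inequality)}
Let $1<q<\infty$ and $Q=\T\times(a,b)$. For all $w\in W^{1,q}(Q)$,
$$\|\na w\|_{L^q(Q)}\le C(q,b-a)\,\|Dw\|_{L^q(Q)} .$$
\end{Proposition}

\noindent{\em Proof.} On a rectangle, the classical Korn inequality reads $\|\na w-\langle\na w\rangle\|_{L^q}\le C\|Dw\|_{L^q}$, where $\langle\cdot\rangle$ is the mean value; see for instance \cite{DRS}. Periodicity gives $\langle\pa_1w\rangle=0$, whence $|\langle\na w\rangle|\le C|\langle Dw\rangle|$. \qed

Let $O$ be $\Omega_{bl}\cap\{y_2<n\}$ or $\Omega^\eps$, and let $w\in W^{1,p}(O)$ vanish on the rough wall. Extend $w$ by zero down to the height $-1$, and apply the inequalities of Poincar\'e and Korn. This gives
\begin{equation}\label{KP}
\|w\|_{W^{1,p}(O)}\le C\|Dw\|_{L^p(O)},
\end{equation}
where $C$ depends on $n$ in the first case, and is independent of $\eps$ in the second.

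\begin{Proposition}\label{div} {\bf (The divergence equation)}
Let $O$ be a bounded Lipschitz domain of $\T\times\R$ lying between two graphs.
\begin{itemize}
\item A continuous linear form on $W^{1,p}_0(O)$ that vanishes on divergence-free fields equals $\varphi\mapsto\int_O\pi\dive\varphi$, for a unique $\pi\in L^{p'}(O)/\R$.
\item Boundary data $f\in W^{1-1/p,p}(\pa O)$ with zero total flux have a divergence-free extension, whose norm in $W^{1,p}(O)$ is at most $C\|f\|_{W^{1-1/p,p}(\pa O)}$.
\end{itemize}
\end{Proposition}

These are the usual consequences of Bogovskii's theorem \cite[Chapter III]{Galdi}: on a bounded Lipschitz domain, the divergence, from $W^{1,p}_0$ to the functions of mean zero in $L^p$, has a bounded right inverse. In the periodic setting, one applies this theorem on one period.

\medskip
Finally, we use the elementary vector inequalities of \cite[Section 5]{GM}. For matrices $X\neq Y$, and with $c,C>0$ depending only on $p$,
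\begin{equation}\label{pointwise}
\begin{array}{lll}
p\le2:&(S(X)-S(Y)):(X-Y)\ge c\,(|X|+|Y|)^{p-2}|X-Y|^2,&|S(X)-S(Y)|\le C|X-Y|^{p-1},\\[4pt]
p\ge2:&(S(X)-S(Y)):(X-Y)\ge c\,|X-Y|^p,&|S(X)-S(Y)|\le C(|X|+|Y|)^{p-2}|X-Y|.
\end{array}
\end{equation}

\begin{Proposition} {\bf (Continuity and coercivity of the stress)}
Let $X,Y$ be matrix fields on a measurable set, with $L^p$ norms at most $M$, and let $\chi$ be a measurable function with $0\le\chi\le1$. Then
\begin{align}
\|S(X)-S(Y)\|_{L^{p'}}&\le C(p,M)\,\|X-Y\|_{L^p}^{p_--1},\label{cont}\\
\|\chi\,(X-Y)\|_{L^p}^{p_+}&\le C(p,M)\int\chi^2\,(S(X)-S(Y)):(X-Y).\label{coer}
\end{align}
\end{Proposition}

\noindent{\em Proof.} Inequality \eqref{cont} for $p\le2$, and inequality \eqref{coer} for $p\ge2$, follow by integrating \eqref{pointwise}. For $p>2$, \eqref{cont} follows from H\"older's inequality, since $\frac1{p'}=\frac{p-2}p+\frac1p$. For $p<2$, \eqref{pointwise} gives
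$$(\chi|X-Y|)^p\le C\,\bigl[\chi^2(S(X)-S(Y)):(X-Y)\bigr]^{p/2}\,(|X|+|Y|)^{p(2-p)/2},$$
and \eqref{coer} follows from H\"older's inequality with exponents $\frac2p$ and $\frac2{2-p}$. \qed

\end{document}
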